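# Nearly Exponential Galois Complexity of Circle Packing, Even with Radicals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bannister, Devanny, Eppstein, and Goodrich showed that exact circle packings, spectral layouts, and force-directed equilibria of $n$-vertex graphs can require roots of polynomials of degree $\Omega(n^{0.677})$. They obtained linear bounds under a conjecture on primes, and asked whether bounded degree suffices when arbitrary radicals are also available. We prove that, even with arbitrary radicals, circle packing requires degree $2^{n/(\log n)^{O(1)}}$. Degree $2^{O(n)}$ always suffices, so the exponent is optimal up to a polylogarithmic factor. In the same model we prove unconditional linear lower bounds for Laplacian layouts and Fruchterman–Reingold equilibria.

## 1 Introduction

The coordinates in many standard graph drawings are algebraic numbers. An exact description of such a drawing builds these numbers in steps, each step solving a polynomial whose coefficients are already known. The largest degree needed in any one step measures how far the drawing is from having a closed form. It can be much smaller than the degree of the coordinates, as iterated square roots show.

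Bannister, Devanny, Eppstein, and Goodrich [4] introduced this measure for graph drawing. They proved lower bounds of $\Omega(n^{0.677})$, or $\Omega(n)$ if there are infinitely many Sophie Germain primes. These bounds come from regular polygons. Such examples cannot give superlinear bounds, and they give no bound at all if radicals are free. The case of free radicals was left open in [4].

In this paper we allow radicals of every order and prove the following unconditional bounds.

| Drawing | Bound in [4], without radicals | New bound, with radicals | Upper bound |
|---|---|---|---|
| Fruchterman–Reingold (Theorem 1) | $\Omega(n^{0.677})$ | $n/2$ | |
| Laplacian (Theorem 2) | $\Omega(n^{0.677})$ | $2n/5$ | $n$ |
| Circle packing (Theorem 3) | $\Omega(n^{0.677})$ | $2^{n/(\log n)^{O(1)}}$ | $2^{O(n)}$ |

The last line is our main result. To prove it, we nest chains of circles along a tree and study the resulting equations over the 2-adic numbers. We show that one number attached to the root determines a square root at every leaf, and that different conjugates of this number determine largely independent square roots. A Galois group with this much independence cannot be built from small or abelian steps. The group theory in Theorems 1 and 3 uses the classification of finite simple groups.

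***Related Work.*** The exponent $0.677$ comes from Baker and Harman's theorem on large prime factors of $p-1$ [3], and Li [11] has raised it to $0.679$. A September 2026 preprint claims the Poisson–Dirichlet law for these factors (see [13, §18.4]). This would bring the bounds of [4] to $n^{1-\epsilon}$, still without radicals. Brightwell and Scheinerman [7] found packings beyond compass and straightedge, and Louder, Mishchenko, and Souto [12] proved that algebraic packings always exist. Akbari and Mallahi-Karai [1] give trees with irreducible adjacency polynomials, but irreducibility alone does not bound our measure.

From [4] we take the concentric normalization and the two-circle gadget of the graphs $\mathrm{Pack}(k,n)$, which appears at our leaves. The conjectures in [4] on those graphs would give a linear bound with radicals. Filling a quadrilateral by chains in alternating directions goes back to Brooks [8]. Our use of independent conjugates of small height was suggested by work of Amoroso and David [2], although we do not use their theorem.

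## 2 Preliminaries

Proofs of Lemmas 1–4 are in the appendix.

***Models of computation.*** As in [4], a *root radical computation tree of degree $D$* starts from rational numbers. It may use arithmetic, complex conjugation, radicals of any order, and roots of polynomials of degree at most $D$ with previously computed coefficients. It includes both the root trees of degree $D$ and the radical trees of [4].

A *$D$-chain* in a finite group is a sequence $G=G_0\ge G_1\ge\dots\ge G_s=1$ in which each $G_{i+1}$ has index at most $D$ in $G_i$ or contains $[G_i,G_i]$. Subgroups and quotients inherit $D$-chains. A nonabelian simple group with a $D$-chain has a proper subgroup of index at most $D$.

**Lemma 1.** *If a root radical computation tree of degree $D$ computes $\alpha$, then the Galois group of the minimal polynomial of $\alpha$ over any number field has a $D$-chain.*

***Galois theory.*** We use two criteria to exclude $D$-chains.

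**Lemma 2.** *Let $p\equiv1\pmod4$ be prime, and let $f$ be irreducible over $\mathbf Q$ of degree $N\in\{p+2,2p+1\}$. Suppose that over $\mathbf Q_p$ one irreducible factor of $f$ has degree $p$ and all others have smaller degree. Then computing any root of $f$ requires $D\ge N$.*

**Lemma 3.** *There is an absolute constant $c_1$ with the following property. Let $t\ge2$ be a power of two, let $M\ge t^4$, and let $G$ be transitive on $d$ points, where $d^{1+\log_2t}<M^{t/2}$. Suppose that any $s\le t$ distinct points have a pointwise stabilizer of index at least $M^s$. If $G$ has a $D$-chain, then $2D^{c_1}\log_2d\ge M^{1/4}$.*

***Chebyshev polynomials.*** Define $P_k$ by $P_k(z+z^{-1})=(z^k-z^{-k})/(z-z^{-1})$. When $k$ is a power of two, $P_k(U)$ is the product of the first $\log_2k$ of the polynomials
$$U,\quad U^2-2,\quad (U^2-2)^2-2,\quad\dots$$
Each is congruent modulo 2 to its leading term, so $P_k(U)-U^{k-1}\in2U\,\mathbf Z[U]$.

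***Heights and valuations.*** Let $h$ be the absolute logarithmic Weil height [6]. It is Galois invariant and satisfies
$$h(a^k)=|k|h(a),\qquad h(ab)\le h(a)+h(b),$$
$$h(a+b)\le h(a)+h(b)+\log2,\qquad h(a)\le h(a\pm a^{-1})+\log2.$$

Let $v$ be the valuation of $\overline{\mathbf Q}_2$ with $v(2)=1$. A *unit* is an element of valuation zero. We write $a\equiv_\rho b$ for $v(a-b)\ge\rho$. If $a\equiv_\rho1$ with $\rho>0$, then $a^2\equiv_{\min(2\rho,\rho+1)}1$. A root of unity $\omega$ of order $2^e>1$ has $v(\omega-1)=2^{1-e}$, and distinct roots of unity of odd order differ by a unit.

We will embed a number field into $\overline{\mathbf Q}_2$ uniformly at random, identifying numbers with their images. For $\beta\ne0$, the definition of height gives
$$\mathbf E\max(0,\pm v(\beta))\le h(\beta)/\log2. \tag{1}$$
The next lemma is a simple case of the familiar equidistribution of numbers of small height.

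**Lemma 4.** *If $\beta\ne0,1$ and $h(\beta)\le\epsilon<1$, then $\Pr[v(\beta-1)>1]=O(\epsilon^{1/3})$.*

**Lemma 5 (Hensel's lemma).** *Let $E$ be an algebraic extension of $\mathbf Q_2$ with residue field $\overline{\mathbf F}_2$. Let $\Phi$ be a square system of Laurent polynomials over its valuation ring. Suppose that a vector $\mathbf s$ of units of $\overline{\mathbf Q}_2$ satisfies $\Phi(\mathbf s)\equiv_\rho0$ with $\rho>0$, and that the Jacobian determinant at $\mathbf s$ is a unit. Then $\Phi$ has a unique zero with the same residues as $\mathbf s$. This zero has coordinates in $E$ and is $\equiv_\rho\mathbf s$.*

## 3 Lower Bounds for Force-Directed Graph Drawing

In a Fruchterman–Reingold drawing, two vertices at distance $d$ repel with force $1/d$. If adjacent, they also attract with force $d^2$.

Let $p\equiv1\pmod4$ be a large prime, and take $p$ paths of length two with a common endpoint. Draw them along equally spaced rays, with vertices at distances $a$ and $ra$ from the center. By symmetry only the radial forces need to balance. Since $\sum_{\omega^p=1}(x-\omega y)^{-1}=px^{p-1}/(x^p-y^p)$, the conditions are
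$$a^3r(2-r)=\frac{p+1}2-\frac p{r^p-1},\qquad a^3r(r-1)^2=\frac{p+1}2+\frac{pr^p}{r^p-1}.$$
Eliminating $a$ gives $f(r)=0$, where
$$f(r)=(r-1)^2\big((p+1)r^p-3p-1\big)+(r-2)\big((3p+1)r^p-p-1\big).$$
As $f(1)=-2p$ and $f(2)>0$, there is a root in $(1,2)$. The second condition then gives $a>0$, and hence an equilibrium.

Modulo $p$ we have $f\equiv(r-1)^p(r^2-r-1)$. This factorization lifts to $\mathbf Z_p$. The factor of degree $p$ is Eisenstein in $r-1$, because $f(1)=-2p$.

If $f$ were reducible over $\mathbf Q$, it would therefore have a root $r$ of degree at most two that reduces to a root of $r^2-r-1$. Solving $f(r)=0$ for $r^p$ gives $p\,h(r)=O(h(r)+\log p)$, so $h(r)\to0$ as $p\to\infty$. For large $p$, the theorems of Northcott and Kronecker [6] make $r$ a root of unity, and so $r^{12}=1$. But $r^{12}-1$ and $r^2-r-1$ are coprime modulo large $p$. Thus $f$ is irreducible, and Lemma 2 applies with $N=p+2$. The graph has $n=2p+1$ vertices.

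**Theorem 1.** *For infinitely many $n$, some $n$-vertex tree has a Fruchterman–Reingold equilibrium whose construction on a root radical computation tree requires degree greater than $n/2$.*

As in the unconditional statement in [4], this bounds the cost of constructing all equilibria. We do not claim that this equilibrium is stable.

## 4 Lower Bounds for Spectral Graph Drawing

The Laplacian drawing uses eigenvectors for the second and third smallest Laplacian eigenvalues. An eigenvector yields its eigenvalue by arithmetic, so it suffices to study the eigenvalues.

With $p$ as before, take a path on $2p$ vertices. Give its last vertex $p$ new neighbors, and attach two leaves to each of these. This tree has $n=5p$ vertices. On the vectors invariant under its automorphisms, the Laplacian acts by a tridiagonal matrix. Expanding its determinant gives the characteristic polynomial $\lambda f(\lambda-2)$, where
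$$f(u)=(u^2-3)P_{2p}(u)-p(u-1)\big(P_{2p}(u)+P_{2p-1}(u)\big).$$
The remaining eigenvalues are $1$ and $2\pm\sqrt3$.

Delete the row and column of the last path vertex from the Laplacian. The eigenvalues that remain are $1$, $2\pm\sqrt3$, and $2-2\cos\frac{(2i-1)\pi}{4p-1}$ for $1\le i<2p$. By interlacing, at most one root of $f$ lies outside $[-2,2]$. Also by interlacing, the two eigenvalues used in the drawing are $O(p^{-2})$, so they come from $f$.

If $f$ were reducible, one factor would have all its roots in $[-2,2]$. By Kronecker's theorem, $f(x+x^{-1})=0$ for some root of unity $x$. Here $x\ne\pm1$, since $f(2)=3p-4p^2$ and $f(-2)=-5p$. The equation reads
$$(x^2-1+x^{-2})(x^{2p}-x^{-2p})=p\,(x-1+x^{-1})(x+1)(x^{2p-1}-x^{-2p}).$$
All conjugates of the left side have modulus at most $6<p$, so taking norms shows that both sides vanish. From the left, the order of $x$ is 12 or divides $4p$. From the right, it is 2 or 6, or divides $4p-1$. This forces $x=\pm1$, a contradiction.

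Finally, $f\equiv u^p(u^2-3)(u^2-4)^{(p-1)/2}\pmod p$ and $f(0)=\pm p$. So $f$ has an Eisenstein factor of degree $p$ over $\mathbf Q_p$, and its other factors have smaller degree. Lemma 2 applies with $N=2p+1$.

**Theorem 2.** *For infinitely many $n$, the Laplacian drawing of some $n$-vertex tree requires a root radical computation tree of degree greater than $2n/5$.*

This is tight up to a constant, since solving the characteristic polynomial needs only degree $n$.

## 5 Lower Bounds for Circle Packings

**Theorem 3.** *There is a constant $C$ such that, for every sufficiently large $n$, some maximal planar graph on $n$ vertices has no circle packing constructible by a root radical computation tree of degree less than $2^{n/(\log n)^C}$. Every planar graph on $n$ vertices has a packing constructible with degree $2^{O(n)}$.*

We use the Koebe–Andreev–Thurston theorem: a maximal planar graph has a circle packing, unique up to Möbius transformations and reflections [14]. The packing can be chosen algebraic [12].

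***A tree.*** Fix a large integer constant $B_0$. The implied constants in the estimates that determine how large it must be are absolute. Put
$$t=2^{B_0},\qquad\mu=32t,\qquad B_\ell=B_0+\lfloor(B_0+\dots+B_{\ell-1})/13\rfloor.$$
Then $B_{\ell-1}<B_\ell\le1.1B_{\ell-1}$.

We define a rooted tree in which each node $j$ has a label $k_j$. We write $\hat j$ for the parent of $j$. Each non-root node is either *light*, with multiplicity $\nu_j=1$, or *heavy*, with multiplicity $\nu_j=32$.

A *stage of order $B$* consists of the following nodes.

- There is an *entry* node, labeled $2^{12B}$.
- There is a *subset node* for each $S\subseteq\{1,\dots,B\}$, labeled $2^{12B+1+\max S}$, where $\max\emptyset=0$.

The node $\emptyset$ is a heavy child of the entry. Each nonempty $S$ is a light child of $S\setminus\{\max S\}$.

Let $r$ be large. The root $0$ has label $2^{12B_r}+1$, and we assign it order $B_r$. Its only child is heavy and is the entry of a stage of order $B_r$. We may prune this top stage to any nonempty subtree of subset nodes rooted at $\emptyset$. Each subset node of order $B_\ell$ receives one heavy child. For $\ell>0$ this child is the entry of a new stage of order $B_{\ell-1}$. For $\ell=0$ it is a leaf labeled 3. Nodes that lie in stages are called *inner*.

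Let $m$ be the number of leaves. Put $m_\ell=2^{B_0+\dots+B_\ell}$ and $m_{-1}=1$. There are at most $2m/m_{\ell-1}$ inner nodes of order $B_\ell$, and $2^{13B_\ell}\le2^{13B_0}m_{\ell-1}$. Also $\log m_\ell\ge\frac{14}{13}\log m_{\ell-1}$. Hence
$$\sum_jk_j=O(r\,2^{13B_0}m),\qquad\sum_j\log k_j=O(B_0m),\qquad r=O(\log\log m). \tag{2}$$
Pruning lets us choose $m$ within a factor of two of any large target.

For inner $j$ define $q_j=k_j-1$ and $x_j=1-x_{\hat j}/q_j$, starting from $x_0=1$. These numbers lie in $(0.99,1)$ and have odd denominators. Put $e_j=x_j+x_{\hat j}$.

**Lemma 6.** *The $x_j$ are distinct, and they increase along downward paths within a stage. The $e_j$ are distinct among the light nodes of a stage.*

*Proof.* We have $0.99/q_j<1-x_j\le1/q_j$. This gives the monotonicity, and shows that $x_j$ determines $k_j$ and hence $x_{\hat j}$. Siblings have different labels, so by induction $x_j$ determines $j$.

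For light $j$ of order $B$, we have $2-e_j=1/k_j+1/k_{\hat j}+O(2^{-24B})$. The main term is a multiple of $2^{-13B-1}$, so $e_j$ determines it. Its binary expansion gives $k_j>k_{\hat j}$. Now $e_j=1+x_{\hat j}(1-1/q_j)$ determines $x_{\hat j}$, and therefore $j$. ∎

***The graph.*** For each non-root node $j$ we define a triangulated quadrilateral, its *patch*. It has two *hubs* $H,H'$ and a sequence of vertices $E_0,\dots,E_N$ adjacent to both hubs. Its boundary is $E_0HE_NH'$, and we call $E_0,E_N$ its *ends*. We fill the $N=k_j+\sum_c\nu_c$ cells $E_{i-1}HE_iH'$ as follows.

- In $k_j$ cells we add the edge $E_{i-1}E_i$.
- For each child $c$, we fill $\nu_c$ consecutive cells with copies of the patch of $c$, using $E_{i-1},E_i$ as hubs and $H,H'$ as ends.

At the root we use two hubs and a cyclic sequence. It has $\mu k_0$ cells with an added edge, followed by $32\mu$ cells containing the patch of the root's child.

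No patch has an edge between opposite corners, so the result is a maximal planar graph. Each patch occurs at most $\mu\,32^{2r+3}$ times. By (2), the graph has at most $m(\log m)^{O(1)}$ vertices.

***The equations.*** Consider a packing of this graph. For two disjoint circles with radii $R,R'$ and center distance $d$, the positive number
$$X=\sqrt{\frac{d^2-(R-R')^2}{4RR'}}$$
is a function of their inversive distance, and so is a Möbius invariant. Here a circle enclosing the other has negative radius.

Let $X_j$ be this invariant for the hubs of a copy of $j$. Make these hubs concentric, with radii $1\pm\sin\alpha_j$. The circles $E_i$ then have radius $\sin\alpha_j$ and centers on the unit circle, and $X_j=1/\cos\alpha_j$. Two of them separated by a central angle $2\theta$ have invariant $\sin\theta/\sin\alpha_j$. A cell with an added edge spans the angle $2\alpha_j$. Let $2\psi_c$ be the angle spanned by a cell containing the patch of $c$, and let $2\phi_j$ be the total angle from $E_0$ to $E_N$.

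These quantities do not depend on the copy. Indeed, two consecutive cells containing the same patch can be exchanged by rotations about the center. This gives another packing of the same graph, so by uniqueness the two packed patches are Möbius equivalent. Induction on depth extends this to all copies. Therefore
$$\sin\psi_j=X_j\sin\alpha_{\hat j},\qquad\sin\phi_j=X_{\hat j}\sin\alpha_j,\qquad\phi_j=k_j\alpha_j+\sum_c\nu_c\psi_c<\pi.$$
The last equation also holds at the root, with $\phi_0=\pi/\mu$.

Put $z_j=e^{\mathrm i\alpha_j}$, $w_j=e^{\mathrm i\psi_j}$, $\zeta=e^{\mathrm i\pi/\mu}$, and $K=\mathbf Q(\zeta)$. With the abbreviations
$$U_j=z_j+z_j^{-1},\quad V_j=z_j-z_j^{-1},\quad X_j=2/U_j,\quad y_j=z_j^{k_j}\prod_cw_c^{\nu_c},$$
the equations become
$$y_0=\zeta,\qquad w_j-w_j^{-1}=X_jV_{\hat j},\qquad y_j-y_j^{-1}=X_{\hat j}V_j\qquad(j\ne0). \tag{3}$$
At a leaf the last equation says $U_j^2=1+X_{\hat j}$. The number $z_0$ can be obtained from any packing by arithmetic and square roots.

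We also need a form of (3) that does not distinguish $z_j$ from $z_j^{-1}$. Put $a_j=w_j-X_jz_{\hat j}$ and $b_j=y_j-X_{\hat j}z_j$. By (3), $w_j^{\pm1}=a_j+X_jz_{\hat j}^{\pm1}$ and $y_j^{\pm1}=b_j+X_{\hat j}z_j^{\pm1}$. So for $j\ne0$,
$$b_j+X_{\hat j}Z=Z^{k_j}\prod_c(a_c+X_cZ)^{\nu_c}\pmod{Z^2-U_jZ+1}. \tag{4}$$
Both $(w_j+w_j^{-1})U_j$ and $(y_j+y_j^{-1})U_{\hat j}$ have square $4(U_j^2+U_{\hat j}^2-4)$. Thus, for a sign $\varepsilon_j$, we have the equivalent identities
$$(w_j+w_j^{-1})U_j=\varepsilon_j(y_j+y_j^{-1})U_{\hat j},\qquad a_j=\varepsilon_j+(\varepsilon_jb_j-1)X_j/X_{\hat j}. \tag{5}$$

A *conjugate solution* is the image of this geometric solution under an automorphism of $\overline{\mathbf Q}$ fixing $K$. It satisfies (3)–(5) with the same signs.

**Lemma 7.** *A non-leaf node of order $B$ has $h(z_j)\le2^{-6B}$. Moreover, $[K(z_0):K]\le2^{c_0B_0m}$ for an absolute constant $c_0$.*

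*Proof.* Take any algebraic solution of (3) with all $z_j,w_j,U_j,V_j$ nonzero. Let $H$ be the maximum of $h(z_j)$ over the non-leaves. Then $h(X_j)\le2H+3\log2$ at every node, using $U_j^2=1+X_{\hat j}$ at the leaves. By (3), every $w_j$, and every $y_j$ at a non-leaf, has height at most $4H+4$.

A non-leaf of order $B$ has one heavy child and at most $B$ light children. So
$$k_jh(z_j)\le(B+33)(4H+4).$$
At a node attaining $H$ this gives $H\le1$. Consequently $h(z_j)\le8(B+33)/k_j\le2^{-6B}$.

All coordinates of all such solutions therefore have bounded height. On a solution set of positive dimension, some coordinate would take all but finitely many algebraic values. Hence these solutions are isolated. After clearing denominators, (3) is a square system whose equations at $j$ have degree $O(k_j)$. Bézout's inequality and (2) bound the number of solutions. ∎

***Local structure.*** Take a number field containing all conjugate solutions, and embed it at random into $\overline{\mathbf Q}_2$. In a given conjugate solution, call a node $j$ *ordinary* if $|v(U_j)|\le1/4$.

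A non-leaf of order $B$ fails to be ordinary with probability $O(4^{-B})$. Indeed, if $v(U_j)<-1/4$, then $|v(z_j)|>1/4$, and (1) applies. If $v(U_j)>1/4$, then $v(z_j^2-1)>1/4$, so $v(z_j^8-1)>1$. Lemma 4 applies because $0<\alpha_j<\pi/k_j$ gives $z_j^8\ne1$. A leaf with an ordinary parent is always ordinary.

For inner $j$, let $R(j)$ be the union of the stages that meet the path from the root to $j$. The solution is *good at $j$* if

- $v(z_0/\zeta-1)\le1$, and
- the root, the nodes of $R(j)$, and all their children are ordinary.

Since $z_0\ne\zeta$, Lemma 4 also controls the first condition. A union bound gives
$$\Pr[\text{not good at }j]\le\sum_\ell O\big(2^{B_\ell}4^{-B_\ell/1.1}\big)\le1/10. \tag{6}$$

**Lemma 8.** *Suppose a conjugate solution is good at $j$. Then $z_0\equiv_4\eta\zeta$ for a root of unity $\eta\ne1$ of odd order. For $i\in R(j)\cup\{0\}$, the number $z_i$ is a unit, $v(X_i)=x_i$, $v(V_i)=1-x_i$, and every child $c$ has $w_c^2\equiv_{3/4}1$. For $i\in R(j)$, the heavy factor in (4) is $\equiv_41$ coefficientwise, and*
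$$X_{\hat i}\equiv_{5/4}U_i^{q_i}+\sum_{c\text{ light child of }i}X_c. \tag{7}$$

*Proof.* At ordinary nodes $v(X)\ge3/4$ and $v(V)=v(U)$. For $i\in R(j)\cup\{0\}$, equation (3) shows that $y_i$ and the $w_c$ are units. Hence $z_i$ is a unit and $0\le v(U_i)\le1/4$. Using (3) again gives $w_c^2\equiv_{3/4}1$. It follows that $w_c\equiv_{3/8}1$ and $w_c^{32}\equiv_{9/2}1$. Likewise $y_i\equiv_{3/8}1$ for $i\ne0$.

At the root, $k_0\equiv1\pmod{2\mu}$ gives $(z_0/\zeta)^{k_0}\equiv_41$. As $k_0$ is odd, $z_0\equiv_4\eta\zeta$ with $\eta^{k_0}=1$. Goodness excludes $\eta=1$, so $U_0$ is a unit and $v(X_0)=1$.

Now let $i\in R(j)$. The $Z$-coefficient of the heavy factor is $(w_c^{32}-w_c^{-32})/V_i\equiv_40$. Evaluating at $z_i$ shows that its constant coefficient is $\equiv_41$.

For light children we have $a_c\equiv_{3/8}1$. The $Z$-coefficient of $Z^{k_i}$ is $P_{k_i}(U_i)$, and comparing coefficients in (4) gives $P_{k_i}(U_i)\equiv_{3/4}0$. Since $z_i^{k_i}\equiv_{3/8}1$, the constant coefficient of $Z^{k_i}$ is $\equiv_{3/8}1$. Expanding (4), we obtain
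$$X_{\hat i}\equiv_{\rho+3/8}P_{k_i}(U_i)+\sum_{c\text{ light}}X_c \tag{8}$$
for any $\rho\in[3/4,1]$ that bounds below the valuation of each term on the right.

From $P_{k_i}(U_i)\equiv_{3/4}0$ we get $v(U_i)\ge3/(4q_i)$. Taking $\rho=3/4$ in (8) then shows that the two sides of (7) differ by an element of valuation greater than 1.

We claim that $q_iv(U_i)=v(X_{\hat i})\le1$, and argue upward within a stage. If $c$ is a light child of $i$, then $\hat i$ lies in the same stage and $q_c>4q_{\hat i}$. Thus
$$v(U_c)\le1/q_c<3/(4q_{\hat i})\le v(U_{\hat i}).$$
So $v(X_c)>v(X_{\hat i})$ for every light child, and the claim follows. Downward induction now gives $v(X_i)=x_i$.

We may now take $\rho=0.99$ in (8). Since $(k_i/2)v(U_i)\le2/3$, the product formula for $P_{k_i}$ gives $P_{k_i}(U_i)/U_i^{q_i}\equiv_{1/3}1$. This proves (7). ∎

Let $F_0$ be the maximal tamely ramified extension of $\mathbf Q_2$. Its residue field is $\overline{\mathbf F}_2$, and its valuations are the rationals with odd denominator. Put $F=F_0(\zeta)$.

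Fix $\gamma_i\in F_0$ with $v(\gamma_i)=x_i$. In the setting of Lemma 8, the *code* of $i$ is the residue of the unit $\xi_i=X_i/\gamma_i$. A *cluster* is a maximal set of inner nodes connected by edges to light children. Each stage has two clusters: its entry, and its subset nodes. Let $S(j)$ be the union of the clusters that meet the path from the root to $j$.

**Lemma 9.** *Suppose a conjugate solution is good at $j$.*

*(a) There is $\tilde X_j\in F$ with $X_j\equiv_3\tilde X_j$.*

*(b) If a second conjugate solution is good at $j$, with the same $z_0$ and the same codes on $S(j)$, then $U_i'\equiv_3U_i$ and $b_i'\equiv_3b_i$ on $S(j)$.*

*(c) There is $\beta_j\in F_0$ with $v(\beta_j)=x_j$ and $X_j\equiv_{6/5}\beta_j\zeta/(1+\eta^2\zeta^2)$.*

*Proof.* Replace $z_0$ by $\eta\zeta$. For $i\in S(j)$, omit the heavy factor from the right side of (4), and write the result as $A_i+C_iZ$. Consider the system
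$$C_i/X_{\hat i}=1\quad(i\in S(j)),\qquad a_i=\varepsilon_i+(\varepsilon_iA_i-1)X_i/X_{\hat i}\quad(i\in S(j)\text{ light}),$$
in the unknowns $\xi_i$ and, for light $i$, $a_i$.

The coefficient $C_i$ is $P_{k_i}(U_i)\prod_{c\text{ light}}a_c$ plus multiples of the light $X_c$. By Lemma 6, the system consists of Laurent polynomials over the valuation ring of $F$, and it reduces to
$$(\text{nonzero constant})\cdot\xi_i^{-q_i}\xi_{\hat i}^{-1}\prod_{c\text{ light}}a_c=1,\qquad a_i=1.$$
Here $\xi_0$ is a constant. The reduced Jacobian is triangular, and it is invertible because the $q_i$ are odd. By Lemma 8 and (5), our solution satisfies the system with error $\equiv_30$, and $b_i\equiv_4A_i$. Lemma 5 gives (a) and (b).

For (c), put $\lambda=U_0/(\eta+\eta^{-1})$. Then $\lambda\equiv_{1/\mu}1$. Since $\mu$ divides each inner label, $\lambda^{k_i}\equiv_11$, and so $\lambda^{-q_i}\equiv_1\lambda$. Hence the numbers $X_i^*=\lambda X_i$ and $U_i^*=2/X_i^*$ also satisfy (7), and now $X_0^*\in F_0$.

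Divide (7) by $X^*_{\hat i}$ and regard it as an exact system on $S(j)$ in the unknowns $X_i^*/\gamma_i$. It is defined over the valuation ring of $F_0$, has a triangular invertible reduced Jacobian as before, and is satisfied with error $\equiv_{1/4}0$. By Lemma 5, $X_j^*$ is $\equiv_{6/5}$ an element of $F_0$ of valuation $x_j$. Finally, $X_j=X_j^*(\eta+\eta^{-1})/U_0$ and $1/U_0\equiv_4\eta\zeta/(1+\eta^2\zeta^2)$. ∎

***The root determines the leaves.***

**Lemma 10.** *Every $U_j$ lies in $K(z_0)$.*

*Proof.* Let an automorphism of $\overline{\mathbf Q}$ fix $K(z_0)$, and denote images under it by primes. We show from the top down that it fixes $U_i,a_i,b_i$ on every cluster, and then treat the leaves.

Let $j$ be heavy, and assume the claim for the clusters above it. By (4) at $\hat j$, the factor $(a_j+X_jZ)^{32}$ is fixed, since the other factors are fixed and invertible. If $\hat j$ is the root, use $y_0=\zeta$ instead. Consequently
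$$w^\dagger:=a_j'+X_j'z_{\hat j}=\omega w_j\quad\text{with }\omega^{32}=1.$$
Since $z'_{\hat j}=z_{\hat j}^{\pm1}$, we have $w^\dagger=(w_j')^{\pm1}$ and $w^\dagger-1/w^\dagger=X_j'V_{\hat j}$. Therefore
$$(X_j'-X_j)V_{\hat j}=\frac{(\omega-1)(\omega w_j^2+1)}{\omega w_j}. \tag{9}$$

Suppose first that $j$ is inner, so that it is the top of a cluster. With probability at least $4/5$, both solutions are good at $j$. Fix any such embedding.

*The codes agree on the cluster.* Suppose not. Let $\Gamma$ be the set of topmost nodes of the cluster where they differ. Let $I$ be the set of nodes of the cluster that are neither in $\Gamma$ nor below it. By Lemma 6, a unique $g\in\Gamma$ minimizes $e_g$. Put $f_i=(X_i'-X_i)X_{\hat i}$, so that $v(f_i)=e_i$ for $i\in\Gamma$.

For $i\in I$, subtract the two instances of (7) and multiply by $X_i$. The codes at $i$ agree, $q_i$ is odd, and $U_i^{q_i}/X_{\hat i}$ is a unit. So, for some unit $u_i$,
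$$(X'_{\hat i}-X_{\hat i})X_i\equiv_2u_if_i+\sum_{c\text{ light}}f_c.$$
The left side is zero if $i=j$. Otherwise it is $f_{\hat i}$ times an element of positive valuation, by Lemma 6.

Let $\rho\le e_g<2$ be the least valuation of the $f_i$ on $I\cup\Gamma$. Modulo elements of valuation greater than $\rho$, we have $u_if_i=-\sum_cf_c$ on $I$. Working upward, each such $f_i$ is congruent to a combination, with unit coefficients, of the $f_{g'}$ for $g'\in\Gamma$ below $i$. Hence $\rho=e_g$, and the uniqueness of $g$ gives $v(f_j)=e_g$.

The left side of (9) thus has valuation $1+e_g-2x_{\hat j}\in(0.98,1.02)$. This is not 1: if $j$ is an entry then $g=j$ and $x_j\ne x_{\hat j}$, and otherwise $e_g>2x_{\hat j}$ by monotonicity. On the other hand, $w_j^2\equiv_{3/4}1$. So the right side has valuation at least $7/4$ if $\omega=\pm1$, exactly 1 if $\omega$ has order four, and at most $1/2$ otherwise. This is a contradiction.

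*The values agree on the cluster.* Lemma 9(b) now gives $U_i'\equiv_3U_i$ with probability at least $4/5$. We have
$$U_i'-U_i=(z_i'/z_i-1)(z_iz_i'-1)/z_i'.$$
So, with that probability, one of $z_i'/z_i$ and $z_iz_i'$ is $\equiv_{3/2}1$. If $U_i'\ne U_i$, neither equals 1, and Lemmas 4 and 7 bound the probability by $O(4^{-B_0})$. Hence $U_i'=U_i$ throughout the cluster.

The number $y_i+y_i^{-1}=2b_i+X_{\hat i}U_i$ has square $4+X_{\hat i}^2V_i^2$, which is fixed. Its valuation is at most 1, because $v(X_{\hat i}V_i)=1+x_{\hat i}-x_i\ne1$. A change of its sign would contradict $b_i'\equiv_3b_i$. Thus $b_i'=b_i$, and (5) gives $a_i'=a_i$.

Finally, let $j$ be a leaf. Then $U_j'=\pm U_j$. By (5), the number $w_j+w_j^{-1}=\varepsilon_j(U_j^2-3)U_{\hat j}$ is fixed. If $U_j'=-U_j$, it follows that $w^\dagger=w_j^{-1}$, and so $w_j^{64}=1$. This contradicts $0<32\psi_j<\pi$. ∎

***Independence of conjugates.***

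**Lemma 11.** *Let $r$ be sufficiently large, and let $z_0^{(1)},\dots,z_0^{(N)}$ be distinct conjugates of $z_0$ over $K$, with $N\le t$. They generate an extension of $K$ of degree at least $2^{Nm/2}$.*

*Proof.* Extend them to conjugate solutions. Consider the $Nm$ pairs $(s,j)$ in which $j$ is the parent of a leaf. Call a pair good if solution $s$ is good at $j$.

By (6) and Markov's inequality, at least half of the pairs are good with probability at least $4/5$. By Lemma 4, the probability that $v(z_0^{(s)}/z_0^{(s')}-1)>1$ for some $s\ne s'$ is $O(t^24^{-B_r})$. Fix an embedding for which the first event occurs and the second does not. The roots of unity $\eta_s$ of the solutions occurring in good pairs are then distinct.

For a good pair, Lemma 10 shows that $1+X_j^{(s)}$ is a square in $F(z_0^{(s)})$. So is $1+\tilde X_j^{(s)}\in F$, since their ratio is $\equiv_31$. By Kummer theory, it is enough to show that no nonempty product of the numbers $1+\tilde X_j^{(s)}$, over distinct good pairs, is a square in $F$.

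Suppose such a product equals $(1+\theta)^2$ with $\theta\in F$. Every $\tilde X$ has valuation above $0.99$, so $v(\theta)>0.49$. Expanding and using Lemma 9(c) gives
$$\theta^2\equiv_{6/5}\zeta\Sigma,\qquad\Sigma=\sum_s\frac{\beta^{(s)}}{1+\eta_s^2\zeta^2}. \tag{10}$$
Here $s$ runs over the solutions that occur in the product, and $\beta^{(s)}\in F_0$ is a nonempty sum of numbers $\beta_j^{(s)}$. These have distinct valuations by Lemma 6, so $v(\beta^{(s)})<1$.

We first bound $v(\Sigma)$ from above. Its denominators are units. Its numerator is $g(\zeta^2)$, where
$$g(Y)=\sum_s\beta^{(s)}\prod_{s'\ne s}(1+\eta_{s'}^2Y)=\sum_{i<t}g_i(Y-1)^i,\qquad g_i\in F_0.$$
Since the $\eta_s$ are distinct and have odd order, $v(g(-\eta_s^{-2}))=v(\beta^{(s)})<1$. So some $g_i$ has valuation below 1. The nonzero terms $g_i(\zeta^2-1)^i$ have valuations $v(g_i)+2i/\mu$. These are distinct, because the $v(g_i)$ have odd denominators. Therefore
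$$v(\Sigma)<1+2t/\mu<1.1.$$

For a lower bound, let $E=F_0(\zeta^2)$ and $\varpi=\zeta-1$. Since $v(\varpi)=1/\mu$ is not a valuation of an element of $E$, we have $F=E\oplus E\varpi$ and
$$v(a+b\varpi)=\min\big(v(a),\,v(b)+1/\mu\big)\qquad(a,b\in E).$$
Write $\theta=\theta_0+\theta_1\varpi$ with $\theta_0,\theta_1\in E$. As $\varpi^2=(\zeta^2-1)-2\varpi$, the $\varpi$-coefficient of $\theta^2$ is $2\theta_1(\theta_0-\theta_1)$, which has valuation above $6/5$. The $\varpi$-coefficient of $\zeta\Sigma$ is $\Sigma$. So (10) gives $v(\Sigma)\ge6/5-1/\mu>1.1$, a contradiction. ∎

*Proof of Theorem 3.* Let $G$ be the Galois group of the minimal polynomial of $z_0$ over $K$, acting on its $d$ roots. Put $M=2^{m/2}$. Lemma 11 gives the stabilizer hypothesis of Lemma 3. Lemma 7 gives $d\le M^{2c_0B_0}$, so $d^{1+\log_2t}<M^{t/2}$ once $B_0$ satisfies $2c_0B_0(B_0+1)<2^{B_0-1}$. Also $M\ge t^4$ for large $m$.

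A tree of degree $D$ that constructs any packing of the graph can be extended to compute $z_0$. Lemmas 1 and 3 then give $D\ge2^{\Omega(m)}$.

Given a large $n$, choose $m\ge n/(\log n)^{O(1)}$ so that the graph has at most $n$ vertices. Insert vertices of degree three until it has exactly $n$. Every packing of the enlarged graph contains a packing of the original one, so the lower bound follows.

For the upper bound, make the given graph an induced subgraph of a maximal planar graph with $O(n)$ vertices. Fix the circles of one face to have centers $(0,0),(3,0),(0,4)$ and radii $1,2,3$. By uniqueness, the packing in their bounded gap is an isolated real solution of the quadratic tangency equations. It is thus an isolated real zero of their sum of squares. Every connected component of the real zero set of a rational quartic in $N$ variables contains a point whose coordinates have degree $2^{O(N)}$ [5, Chapters 12–13]. So each center coordinate and each radius is a root of an integer polynomial of degree $2^{O(n)}$. ∎

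## 6 Conclusion

Exact circle packing can require roots of polynomials of nearly exponential degree, and radicals do not remove this need. It remains open whether the worst case is $2^{\Theta(n)}$. Our polylogarithmic loss comes mainly from duplicating patches at the $O(\log\log n)$ heavy nodes on each path.

We have not settled the conjectures of [4] on the particular graphs $\mathrm{Pack}(k,n)$. Nor have we treated Kamada–Kawai drawings, multidimensional scaling, or the other spectral matrices.

## Appendix: Proofs of the Preliminary Lemmas

### Proof of Lemma 1

Call a tower of number fields *admissible* if each step is abelian or has degree at most $D$. Admissibility survives composing every field with a fixed number field, so such towers can be stacked. It also survives automorphisms of $\overline{\mathbf Q}$, including complex conjugation. A radical can be adjoined in two abelian steps, by first adjoining roots of unity.

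Hence all conjugates of $\alpha$ lie in one admissible tower over the given field. The Galois groups of the minimal polynomial over the successive fields of this tower form a $D$-chain. ∎

### Proof of Lemma 2

The Galois group over $\mathbf Q_p$ contains an element of order $p$. It fixes the roots of the smaller factors, so it is a $p$-cycle. Since $N$ is odd, a nontrivial block system would have at most $N/3<p$ blocks, each of size at most $N/3$. No element of order $p$ could preserve it. So the Galois group over $\mathbf Q$ is primitive.

A primitive group of degree $N$ that contains a cycle with at least three fixed points contains the alternating group. The same holds with exactly two fixed points, provided $N-1$ is not a prime power [9, Corollary 1.3]. Here $p+1\equiv2\pmod4$ is not a prime power, so both values of $N$ are covered. The alternating group is simple and has no proper subgroup of index below $N$. Lemma 1 gives $D\ge N$. ∎

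### Proof of Lemma 3

We need one consequence of the classification: *if a nonabelian finite simple group $T$ has a proper subgroup of index at most $D$, then some nonidentity element has at most $D^{c_1}$ images under $\operatorname{Aut}(T)$.*

Finitely many groups can be absorbed into $c_1$. In an alternating group of degree at least seven, take a 3-cycle. For a group of Lie type of rank $k$ over $\mathbf F_q$, every nontrivial complex representation has degree $q^{\Omega(k)}$ [10], so $D\ge q^{\Omega(k)}$. In bounded rank $|T|\le q^{O(1)}$, and any nonidentity element works. In large rank $T$ is classical, and we take a long root element $u$. On the natural module $u-1$ has rank at most two. There are only $q^{O(k)}$ such matrices, and $|\operatorname{Out}(T)|\le q^{O(k)}$.

Now consider $G$. The case $s=1$ gives $d\ge M$. If a block has size $b\ge t$, then choosing $t$ points in it gives $M^t\le db^{t-1}$. Hence $b\ge M^{1/2}\ge t^2$.

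Choose a block maximal among those of size below $t$, and let $\bar G$ be the group induced on its translates. In this action, any $t$ distinct points have a stabilizer of index at least
$$(M/t)^t\ge M^{3t/4}. \tag{11}$$
Let $N$ be a minimal normal subgroup of $\bar G$. The union of the translates in an $N$-orbit is a larger block of $G$, so it has size at least $t^2$. Thus every $N$-orbit has at least $t$ points. Fix a point $x$.

Suppose $N$ is abelian. Choose at most $\log_2t$ elements $g_i\in N$ generating a subgroup whose orbit through $x$ has at least $t$ points. This is possible because each enlargement at least doubles the orbit. If $g$ fixes $x$ and every $g_ix$, then $gg_ig^{-1}$ agrees with $g_i$ at $x$, and hence on all of $Nx$. So $g$ fixes the chosen orbit pointwise. Its pointwise stabilizer therefore has index at most $d^{1+\log_2t}<M^{t/2}$, contradicting (11).

So $N=T_1\times\dots\times T_a$, with nonabelian simple factors that are conjugate in $\bar G$. Each factor inherits a $D$-chain. Choose $\tau\in T_1$ by the fact above. Its $\bar G$-class $\mathcal K$ generates $N$ and has at most $D^{c_1}$ members in each factor.

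At most $2\log_2d$ factors act nontrivially on a given $N$-orbit. Indeed, by doubling, at most $\log_2d$ factors already have a transitive product. The product of the other nontrivially acting factors is faithful and centralizes this transitive group. It is therefore semiregular and has order at most $d$.

The digraph with arcs $y\to\kappa y\ne y$, for $\kappa\in\mathcal K$, is thus $\bar G$-invariant and has outdegree at most $\Delta=2D^{c_1}\log_2d$. All of $Nx$ is reachable from $x$. Starting at $x$, choose $t$ distinct points, each an out-neighbor of an earlier one. Their stabilizer has index at most $d\Delta^{t-1}$. By (11) and $d<M^{t/2}$, we get $\Delta\ge M^{1/4}$. ∎

### Proof of Lemma 4

A root of unity other than 1 never satisfies $v(\beta-1)>1$. For any other $\beta$ and any integer $R\ge2$, the Vandermonde determinant
$$\Delta=\det(\beta^{ab})_{0\le a,b<R}=\prod_{a<b}(\beta^b-\beta^a)$$
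is nonzero. As a polynomial in $\beta$ it has degree at most $R^3$, and the absolute values of its coefficients sum to at most $R!$. So $h(\Delta)\le R^3\epsilon+R\log R$.

Whenever $v(\beta-1)>1$, we have $v(\Delta)\ge\binom R2$. By (1), this has probability $O(R\epsilon+(\log R)/R)$. Take $R=\lceil\epsilon^{-1/2}\rceil$. ∎
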